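\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathsf X}\newcommand{\Y}{\mathsf Y}
\newcommand{\sy}{\mathsf y}\newcommand{\sz}{\mathsf z}\newcommand{\sw}{\mathsf w}
\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}\newcommand{\cZ}{\mathcal Z}
\newcommand{\uin}{u^{\rm in}}\newcommand{\uout}{u^{\rm out}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Expansions at curved corners]{Converging, diverging and summable expansions for self-similar perturbations of curved corners}
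\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Laplacian in a straight sector perturbed at scale $\eps$ near its vertex, the multiscale expansion of the solution of the Dirichlet problem is known to converge for every opening $\omega$, possibly after pairing terms. We study curved corners and, more generally, second order operators with analytic coefficients. For $\omega\ne\pi$, we prove that the expansions converge for all analytic data if and only if $\omega/\pi$ is a Brjuno number. The solution is then an analytic function of $\eps$ and $\eps^{\pi/\omega}$. For all other openings, the right angle included, divergence occurs already for the Laplacian between a line and a parabola. We also prove that the expansions, convergent or not, always determine the solution. In every dimension, and for arbitrary cones and perturbations, a single Gaussian summation formula gives back the exact solution.
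\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

When a domain is modified in a region of size $\eps$, the solution of an elliptic problem can be expanded to any order in $\eps$, by matching \cite{Il92} or by a multiscale construction \cite{MNP,DTV}. These methods do not tell whether the series converge, nor whether they determine the solution. For holes shrinking to an interior point, convergence follows from the functional analytic approach of Lanza de Cristoforis \cite{La08}. Costabel, Dalla Riva, Dauge and Musolino \cite{CDDM17} carried this approach to corners. For the Laplacian in a straight sector with an analytic right hand side, they obtained convergence for every opening $\omega$, provided that terms are paired when $\pi/\omega$ is a super-exponential Liouville number. No pairing is needed if the right hand side vanishes near the vertex, and in this case they later treated straight cones of any dimension \cite{CDDM24}. Both papers use that the operator and the domain are exactly invariant under dilations between the two scales.

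Curved sides or variable coefficients destroy this invariance, and the question of convergence then arises even without perturbation. The expansions at an analytic corner found by Lewy \cite{Lewy}, Wasow \cite{Wa} and Lehman \cite{Le57,Le59} are asymptotic, and the convergence results of \cite{Da84} concern straight polygons. Kaiser \cite{Ka} proved that for the Laplacian in the plane the corner expansion determines the solution, by placing the latter in a quasianalytic class of Ilyashenko. We know of no earlier characterization of convergence.

The present paper determines the openings for which convergence survives in the plane. It also gives a substitute for convergence that is valid without exception, in all dimensions.

\subsection{Geometric setting}
Let $n\ge2$, and let $B_r$ be the open ball of radius $r$ centered at $0$. Let $G\subset\mathbb S^{n-1}$ be a nonempty open set with positive first Dirichlet eigenvalue, and let $\Gamma=\{r\vartheta:r>0,\ \vartheta\in G\}$. As in \cite{CDDM24}, the geometry is given by two open sets:
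\begin{enumerate}
\item the \emph{limit domain} $\Omega$, which is bounded and coincides with $\Gamma$ in $B_{r_0}$;
\item the \emph{pattern} $Q$, which coincides with $\Gamma$ outside $\overline B_{R_0}$.
\end{enumerate}
No regularity is assumed. The perturbed domains are
\[
 \Omega_\eps=(\Omega\setminus\overline B_{\eps R_0})\cup(\eps Q\cap B_{r_0}),\qquad 0<\eps<r_0/R_0 .
\]
Holes, cracks and rounded corners are all admitted. If $\Gamma$ is the plane sector $0<\theta<\omega$, we set $\kappa=\pi/\omega$.

\subsection{Dirichlet problems and multiscale expansions}
Let $u_\eps\in H^1_0(\Omega_\eps)$ be the solution of
\begin{equation}\label{eq:P}
 Lu_\eps:=-\dv(a\nabla u_\eps)+b\cdot\nabla u_\eps+b_0u_\eps=f\quad\text{in }\Omega_\eps ,
\end{equation}
and let $u_0$ be the solution in $\Omega$. The data are real and defined on $\Omega\cup B_{r_0}$, with $f\in L^2$, with $a,b,b_0\in L^\infty$, and with $a$ symmetric. For some $c>0$ we assume
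\[
 a\xi\cdot\xi+s\,b\cdot\xi+b_0s^2\ge c|\xi|^2\qquad(\xi\in\R^n,\ s\in\R).
\]
Near the vertex we make one of two assumptions, the second being a special case of the first.
\begin{itemize}
\item[(H1)] For small $r$, each $g\in\{a,b,b_0,f\}$ has the form $g(r\vartheta)=\sum_{l\ge0}r^lg_{(l)}(\vartheta)$ with $\|g_{(l)}\|_{L^\infty}\le C^{l+1}$, and $a_{(0)}=I$.
\item[(H2)] $\Gamma$ is a plane sector of opening $\omega\in(0,2\pi)$, the data $a,b,b_0,f$ are real analytic near $0$, and $a(0)=I$.
\end{itemize}
Two transversal analytic arcs can be mapped onto two lines by a real analytic change of variables. So (H2) covers the corners of curvilinear polygons, the curvature being moved into the coefficients. Likewise (H1) covers curved cones whose section depends analytically on $r$.

Fix a small $\rho>0$ and any $R\ge R_0$. We study the solution in the slow variable $x$ and in the rapid variable $T=x/\eps$:
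\[
 \uout(\eps)=u_\eps\in H^1(\Omega\setminus\overline B_\rho),\qquad
 \uin(\eps)=u_\eps(\eps\,\cdot)\in H^1(Q\cap B_R).
\]
Let $0<\lambda_1\le\lambda_2\le\dots$ be the positive degrees of homogeneous harmonic functions in $\Gamma$ that vanish on $\partial\Gamma$. Let $\Sigma\ni0$ be the additive semigroup generated by $1$ and the $\lambda_j$. For a sector, $\Sigma=\N+\kappa\N$. We shall see that $F=\uout$ and $F=\uin$ have asymptotic expansions
\begin{equation}\label{eq:exp}
 F(\eps)\simeq\sum_{\beta\in\Sigma}\eps^\beta P_\beta(\log\eps),\qquad \deg P_\beta\le C\beta ,
\end{equation}
where the $P_\beta$ are vector valued polynomials. This means that for $N\notin\Sigma$ the terms with $\beta<N$ approximate $F$ up to $O(\eps^N)$. Such expansions are unique, so they are the \emph{outer} and \emph{inner} expansions of the matching method. For $Q=\Gamma$, the inner expansion is the \emph{corner expansion} of $u_0$.

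\subsection{Convergence analysis}
Let $|P|$ be the sum of the norms of the coefficients of $P$. We say that \eqref{eq:exp} \emph{converges} if $\sum|P_\beta|\eps_1^\beta<\infty$ for some $\eps_1>0$. The series is then absolutely convergent for small $\eps$. Otherwise its terms are unbounded for almost every $\eps$, by Remez's inequality and \eqref{eq:count} below.

An irrational number whose convergents have denominators $q_k$ is a \emph{Brjuno number} if $\sum q_k^{-1}\log q_{k+1}<\infty$. Almost every real number is one. Our results are the following.
\begin{itemize}
\item \emph{Convergence} (Theorem \ref{th:conv}). Under (H2), if $\omega/\pi$ is a Brjuno number, then $\uout$ and $\uin$ are real analytic functions of $(\eps,\eps^{\pi/\omega})$ near $(0,0)$.
\item \emph{Divergence} (Theorem \ref{th:div}). For every other $\omega\ne\pi$, the corner expansion and the inner expansion can diverge. This happens for the Laplacian, with $f$ vanishing near the vertex.
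\item \emph{Summation} (Theorem \ref{th:sum}). Under (H1) alone, for all small $\eps$,
\[
 F(\eps)=\lim_{\delta\to0^+}\sum_{\beta\in\Sigma}e^{-\delta(\eps\partial_\eps)^2}\big[\eps^\beta P_\beta(\log\eps)\big],
\]
where the sum is taken in brackets that depend only on the cone. On a term without logarithm, the operator just inserts the factor $e^{-\delta\beta^2}$.
\end{itemize}
The proof has four steps, one in each section.

{\sc Step 1.} We describe the part of the domain outside a sphere by the way it reflects waves. These data obey an analytic recurrence as the sphere shrinks.

{\sc Step 2.} We run the recurrence with complex steps. This continues the solution to a large part of the Riemann surface of $\log\eps$, and summability follows. The summation method is that of Lidskii \cite{Li} for eigenfunction expansions. Continuation as a source of quasianalyticity is the idea of \cite{Ily91,Ka}.

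{\sc Step 3.} For Brjuno openings we straighten the corner conformally, and remove the lower order terms by a Fuchsian reduction in infinite dimension. The link between curvilinear angles and linearization goes back to Kasner and Pfeiffer \cite{Pf}.

{\sc Step 4.} We show that convergence would force the product of the reflections in the two sides to be linearizable, or an iterate of it to lie in a flow. We exclude this by the theorems of Yoccoz and of Baker and Szekeres, using the polynomial dependence argument of Ilyashenko and P\'erez-Marco \cite{Ily79,PM}. Related results are \cite{Tr} for Dulac series and \cite{Ch} for hyperbolic Bishop surfaces.

\section{From the perturbed cone to a recurrence}\label{s:1}
In this section and the next we assume (H1). Replacing $Q$ by $Q/(2R)$ and $\eps$ by $2R\eps$, we may take $R_0\le R=\frac12$. Function spaces are complex, and forms and dualities are bilinear.

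\subsection{Amplitudes}
Let $\Delta_G$ be the Dirichlet Laplacian on $G$, and set
\[
 \nu=\tfrac{n-2}2,\qquad A=(-\Delta_G+\nu^2)^{1/2},\qquad A_\pm=A\mp\nu,\qquad W=D(A^{1/2}).
\]
The $\lambda_j$ are the eigenvalues of $A_+$. Comparison with the whole sphere gives $\sum_je^{-s\lambda_j}<\infty$ for all $s>0$. By Euler's product, $\sum_{\beta\in\Sigma}e^{-s\beta}<\infty$ for all $s>0$, hence
\begin{equation}\label{eq:count}
 \log\#(\Sigma\cap[0,N])=o(N).
\end{equation}

On a piece of $\Omega_\eps$ cut out by spheres, the energy space consists of the restrictions of elements of $H^1_0(\Omega_\eps)$. On an annular piece, in the variables $(\log r,\vartheta)$, it is $H^1(I;L^2(G))\cap L^2(I;H^1_0(G))$. Thus the trace space on a sphere is $W$, and functions with equal traces can be glued.

Let $u$ solve $Lu=f$ on one side of the sphere $|x|=r$. It has a trace $U=u(r\,\cdot)\in W$ and a flux $U_1=r\,a\nabla u\cdot\vartheta\in W'$, defined by Green's formula. Its \emph{amplitudes} $v^\pm\in W$ are defined by
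\begin{equation}\label{eq:amp}
 2Av^+=U_1+A_-U,\qquad 2Av^-=A_+U-U_1 .
\end{equation}
Then $U=v^++v^-$. Solutions on the two sides form a solution across the sphere if and only if their amplitudes agree. For harmonic functions, $v^+$ and $v^-$ are the coefficients of $|x/r|^{A_+}$ and $|x/r|^{-A_-}$.

\subsection{The inner and outer problems}
\begin{lemma}\label{lem:in}
For small $\eps$ and $v^+\in W$, there is a unique solution in $\Omega_\eps\cap B_\eps$ with amplitude $v^+$ on $|x|=\eps$. Its other amplitude is $v^-=\Y(\eps)v^++\sz(\eps)$. This affine map, and the affine map $v^+\mapsto u(\eps\,\cdot)\in H^1(Q\cap B_1)$, extend holomorphically to a neighborhood of $\eps=0$.
\end{lemma}
\begin{proof}
In the variable $T$, the problem is obtained by adding $\langle A_-U,U'\rangle$ to the form of the rescaled operator and $2\langle Av^+,U'\rangle$ to the right hand side. The coefficients $a(\eps T)$, $\eps b(\eps T)$, $\eps^2b_0(\eps T)$ and the source $\eps^2f(\eps T)$ are holomorphic in $\eps$, with values in $L^\infty(B_1)$. At $\eps=0$ the form is coercive.
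\end{proof}

\begin{lemma}\label{lem:out}
For $0<r\le\rho$ and $v^-\in W$, there is a unique solution in $\Omega\setminus\overline B_r$ with amplitude $v^-$ on $|x|=r$. Write
\[
 v^+=\X(r)v^-+\sy(r),\qquad u|_{\Omega\setminus\overline B_\rho}=\Pi(r)v^-+\sw(r).
\]
Then $\X,\Pi,\sw$ are bounded on $(0,\rho]$, and $\sy$ is locally bounded.
\end{lemma}
\begin{proof}
Add $r^{n-2}\langle A_+U,U'\rangle$ to the form of $L$, and $2r^{n-2}\langle Av^-,U'\rangle$ to the right hand side. The quantity $r^{n-2}\langle A_+U,\overline U\rangle$ is comparable to $r^{n-2}\|U\|_W^2$. It is also the Dirichlet integral of the extension $|x/r|^{A_+}U$ to $\Gamma\cap B_r$. By Poincar\'e's inequality in $\Omega$, the form controls $\|u\|_{H^1}^2+r^{n-2}\|U\|^2_W$ uniformly in $r$. The bounds follow from the Lax--Milgram lemma.
\end{proof}

We regard $Z=(\X,\sy,\Pi,\sw)$ as an element of the product $\cZ$ of the four corresponding Banach spaces, with the maximum norm. The amplitudes of $u_\eps$ on $|x|=\eps$ are
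\begin{equation}\label{eq:glue}
 v^+=(I-\X\Y)^{-1}(\X\sz+\sy),\qquad v^-=\Y v^++\sz ,
\end{equation}
as soon as $\X(\eps)$ is small. Hence $\uout$ and $\uin$ are holomorphic functions of $(\eps,Z(\eps))$, and it remains to study $Z$.

\subsection{Annuli of complex width}
For $\Re\sigma>0$ define on $\cZ$ the contraction
\[
 \Lambda_\sigma Z=\big(e^{-\sigma A_+}\X e^{-\sigma A_-},\ e^{-\sigma A_+}\sy,\ \Pi e^{-\sigma A_-},\ \sw\big).
\]
\begin{lemma}\label{lem:rec}
$Z$ is bounded on $(0,\rho]$, and $\X(r)\to0$ as $r\to0$. Let $K=1+\sup\|Z\|$. There is a holomorphic map $\cN(r,\sigma,Z)$, defined for $\frac12<\Re\sigma<2$, $|r|<c|\sigma|^{-5}$ and $\|Z\|<K$, such that $\|\cN\|\le C|\sigma|^5$ and, for real $\sigma$ and $r>0$,
\begin{equation}\label{eq:rec}
 Z(re^{-\sigma})=\Lambda_\sigma Z(r)+r\,\cN(r,\sigma,Z(r)).
\end{equation}
\end{lemma}
\begin{proof}
Consider the equation in $\Gamma\cap\{re^{-\sigma}<|x|<r\}$, with $v^+_{\rm o}$ prescribed on the outer sphere and $v^-_{\rm i}$ on the inner one. Put $v(s,\vartheta)=e^{-\nu\sigma s}u(re^{-\sigma s}\vartheta)$ for $0<s<1$. After an integration by parts, the variational formulation reads
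\begin{multline*}
 \int_0^1\!\big(\sigma^{-1}\langle\partial_sv,\partial_sv'\rangle+\sigma\langle Av,Av'\rangle\big)ds
 +\sum_{s=0,1}\langle Av(s),v'(s)\rangle+\mathfrak p(v,v')\\
 =2\langle Av^+_{\rm o},v'(0)\rangle+2e^{-\nu\sigma}\langle Av^-_{\rm i},v'(1)\rangle+\mathfrak l(v').
\end{multline*}
Here $\mathfrak p$ contains $a-I$, $b$ and $b_0$, and $\mathfrak l$ contains $f$, all evaluated at $re^{-\sigma s}\vartheta$. By (H1), both extend holomorphically to small complex $r$ and $\frac12<\Re\sigma<2$, with norms at most $C|r||\sigma|$.

Since $\Re\sigma^{-1}\ge\frac12|\sigma|^{-2}$, the form is coercive with constant $c|\sigma|^{-2}$ when $|r|<c|\sigma|^{-3}$. The two remaining amplitudes are therefore
\[
 v^+_{\rm i}=S_{++}v^+_{\rm o}+S_{+-}v^-_{\rm i}+s_+,\qquad
 v^-_{\rm o}=S_{-+}v^+_{\rm o}+S_{--}v^-_{\rm i}+s_- ,
\]
with coefficients that are holomorphic in $(r,\sigma)$ and bounded by $C|\sigma|^2$. At $r=0$ we have $S_{++}=e^{-\sigma A_+}$ and $S_{--}=e^{-\sigma A_-}$, and the other coefficients vanish. By Schwarz's lemma, each coefficient differs from its value at $r=0$ by at most $C|\sigma|^5|r|$.

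Now insert $v^+_{\rm o}=\X v^-_{\rm o}+\sy$. With $J=(I-S_{-+}\X)^{-1}$ and $\mathsf e=J(S_{-+}\sy+s_-)$, we find that $Z(re^{-\sigma})$ equals
\begin{equation}\label{eq:star}
 \big(S_{+-}+S_{++}\X JS_{--},\ \ S_{++}(\sy+\X\mathsf e)+s_+,\ \ \Pi JS_{--},\ \ \sw+\Pi\mathsf e\big).
\end{equation}
Take $\sigma=1$ and $r$ small. Since $\X$ is bounded,
\[
 \|\sy(r/e)\|\le(e^{-\lambda_1}+Cr)\|\sy(r)\|+Cr,\qquad \|\X(r/e)\|\le e^{-\lambda_1}\|\X(r)\|+Cr .
\]
Thus $\sy$ is bounded and $\X\to0$. Finally, \eqref{eq:star} is holomorphic on the stated set, and there it differs from $\Lambda_\sigma Z$ by at most $C|\sigma|^5|r|$.
\end{proof}

\section{The summable expansion}\label{s:2}
We set $\tau=\log\eps$ and write $Z(\tau)$ for $Z(e^\tau)$.

\subsection{Holomorphic continuation}
\begin{proposition}\label{pr:hol}
For $C_0$ large, $Z$, $\uout$ and $\uin$ extend to bounded holomorphic functions on
\[
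 \cU=\{\tau\in\C:\ \Re\tau<-C_0-5\log(1+|\Im\tau|)\}.
\]
\end{proposition}
\begin{proof}
Let $c_1>0$ be small, let $m\ge1$, and put $\tau_m=\log(c_1m^{-5})$. For an integer $k\ge1$, consider the rectangle
\[
 k/2<\tau_m-\Re\tau<2k,\qquad|\Im\tau|<m .
\]
For $\tau$ in it, put $\sigma=(\tau_m-\tau)/k$, so that $\frac12<\Re\sigma<2$ and $|\sigma|\le3m$. Starting from $Z(\tau_m)$, apply the right hand side of \eqref{eq:rec} $k$ times, with $r=e^{\tau_m-j\sigma}$ for $j=0,\dots,k-1$.

The operator $\Lambda_\sigma$ increases neither $\|Z\|$ nor $\|\X\|$. The other terms add at most $Cm^5e^{\tau_m}\sum_je^{-j/2}\le C'c_1$ in total. For small $c_1$ the iterates thus stay in the ball $\|Z\|<K$, and their first components are as small as we please.

The last iterate is holomorphic in $\tau$, and equals $Z(\tau)$ for real $\tau$. Two such rectangles that intersect do so in a rectangle that meets the real axis, so the extensions agree. The rectangles cover $\cU$ if $C_0$ is large. For $\uout$ and $\uin$, use \eqref{eq:glue}.
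\end{proof}

\subsection{Asymptotics on the real axis}
A \emph{$\Sigma$-polynomial} is a finite sum of terms $e^{\beta\tau}P_\beta(\tau)$ with $\beta\in\Sigma$.

\begin{proposition}\label{pr:asy}
For every $N$, each of $Z$, $\uout$, $\uin$ is a $\Sigma$-polynomial up to $O(e^{N\tau})$ as $\tau\to-\infty$. For a plane sector with $\kappa$ irrational, the $P_\beta$ are constants.
\end{proposition}
\begin{proof}
The claim holds for $Z$ and $N=0$. Assume it for some $N$, and take $N_1\in(N,N+1)\setminus\Sigma$. For $\sigma\in\{1,\sqrt2\}$,
\[
 Z(\tau-\sigma)-\Lambda_\sigma Z(\tau)=e^\tau\cN(e^\tau,\sigma,Z(\tau))=E_\sigma(\tau)+O(e^{N_1\tau}),
\]
where $E_\sigma$ is a $\Sigma$-polynomial with exponents in $(1+\Sigma)\cap[0,N_1)$. This is clear if $N=0$. If $N>0$, the bounded function $Z$ tends exponentially to a limit, and we use Taylor's formula at that limit.

Apply the spectral projections of $A$ to $\sy$, to both sides of $\X$, and to the right of $\Pi$. This splits $\cZ$ into finitely many invariant subspaces of two kinds. On those of the first kind, $\|\Lambda_1\|<e^{-N_1}$. On those of the second kind, $\Lambda_\sigma=e^{-\sigma\beta}I$ with $\beta<N_1$. Here $\beta$ is one of the numbers $0$, $\lambda_j$, $\lambda_j+n-2$, $\lambda_j+\lambda_k+n-2$, all of which lie in $\Sigma$.

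On each subspace, the equation $E(\tau-1)-\Lambda_1E(\tau)=E_1(\tau)$ has a $\Sigma$-polynomial solution $E$ with the same exponents as $E_1$. Degrees increase only on a subspace of the second kind whose $\beta$ is an exponent of $E_1$. The difference $V$ between the component of $Z$ and $E$ satisfies
\[
 V(\tau-1)=\Lambda_1V(\tau)+O(e^{N_1\tau}).
\]
For the first kind, iteration gives $V=O(e^{N_1\tau})$. For the second kind it gives $V=e^{\beta\tau}p(\tau)+O(e^{N_1\tau})$, with $p$ continuous and $1$-periodic.

The equation for $\sigma=\sqrt2$ shows that $p(\tau-\sqrt2)-p(\tau)$ is an exponential polynomial with real exponents, up to $o(1)$. This function is bounded, so it has a limit at $-\infty$. It is periodic with mean zero, so it vanishes. Thus $p$ has the periods $1$ and $\sqrt2$ and is constant. This proves the claim for $N_1$, and by induction for all $N$.

For a sector with irrational $\kappa$, the numbers $\beta$ above lie in $\kappa\N$, which does not meet $1+\Sigma$. So degrees never increase. Taylor's formula in \eqref{eq:glue} transfers both statements to $\uout$ and $\uin$.
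\end{proof}

\subsection{Summation of the expansion}
Propositions \ref{pr:hol} and \ref{pr:asy} and the bound \eqref{eq:count} are the hypotheses of Lemma \ref{lem:sum} in the appendix. That lemma gives the following.

\begin{theorem}\label{th:sum}
Assume {\rm(H1)}, and let $F=\uout$ or $F=\uin$. Then $F$ has an expansion \eqref{eq:exp} with $\deg P_\beta\le5\beta$. There are numbers $N_0=0$ and $N_k\in(k,k+1)$, depending only on $\Gamma$, and $\eps_1>0$, such that for $0<\eps<\eps_1$
\[
 F(\eps)=\lim_{\delta\to0^+}\ \sum_{k\ge0}\ \sum_{N_k\le\beta<N_{k+1}}e^{-\delta(\eps\partial_\eps)^2}\big[\eps^\beta P_\beta(\log\eps)\big].
\]
For every $\delta>0$, the series over $k$ converges absolutely in $H^1$.
\end{theorem}

In particular, nothing lies beyond all orders.

\begin{corollary}
Let $\ell$ be a continuous linear functional. For small $\eps$, the function $\ell(F(\eps))$ either vanishes identically or has no zero.
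\end{corollary}
\begin{proof}
If all $\ell(P_\beta)$ vanish, apply the summation formula. Otherwise the first nonzero term dominates.
\end{proof}

\section{The convergent expansion}\label{s:3}
In this section we assume (H2) and that $\omega/\pi$ is a Brjuno number. We identify $\R^2$ with $\C$ and put $\mu=e^{2i\omega}$.

\subsection{Straightening the corner}
Brjuno's theorem \cite{Br} states that for each holomorphic germ $g(z)=\mu z+O(z^2)$ there is a holomorphic germ $h(z)=z+O(z^2)$ with $h\circ g=\mu h$. It is unique, even as a formal series.

\begin{lemma}\label{lem:str}
There is a real analytic local diffeomorphism $\Theta$, with $\Theta(0)=0$ and $D\Theta(0)=I$, that preserves the two sides of $\Gamma$ and transforms $a$ into a scalar matrix $a_*I$.
\end{lemma}
\begin{proof}
Analytic isothermal coordinates, normalized at $0$, make $a$ scalar, and further holomorphic changes of variable keep it so. In these coordinates the sides lie on two analytic curves tangent to $\R$ and $e^{i\omega}\R$. We may assume that the first curve is $\R$.

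Let $s_0(z)=\bar z$, let $s_1$ be the Schwarz reflection in the second curve, and put $g=s_1\circ s_0$. Then $g'(0)=\mu$. Let $h$ linearize $g$. Since $s_0\circ g\circ s_0=g^{-1}$, the germ $s_0\circ h\circ s_0$ also linearizes $g$, so it equals $h$. Hence $h$ conjugates $s_0$ to $z\mapsto\bar z$ and $s_1$ to $z\mapsto\mu\bar z$. It therefore maps the two curves into $\R$ and $e^{i\omega}\R$.
\end{proof}

With a radial cutoff of small support, we extend $\Theta$ to a diffeomorphism of the plane that preserves $\Gamma$ and is the identity outside $B_\rho$. From now on, circles and amplitudes refer to the variable $z=\Theta(x)$. Lemma \ref{lem:out} applies to the transformed operator.

Lemma \ref{lem:in} also remains valid. To see this, take a radial cutoff $\chi$ equal to $0$ on $B_{1/2}$ and to $1$ outside $B_{3/4}$, and set
\[
 \Xi_\eps(T)=T+\chi(T)\big(\eps^{-1}\Theta^{-1}(\eps T)-T\big).
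\]
This map is holomorphic in $\eps$, and $\Xi_0$ is the identity. For small $\eps>0$ it preserves the sides of $\Gamma$. So $\eps\Xi_\eps$ maps $Q\cap B_1$ onto $\{x\in\Omega_\eps:|\Theta(x)|<\eps\}$, and it equals $\eps T$ on $B_{1/2}$. The pulled back form is holomorphic in $\eps$ and is the Dirichlet form at $\eps=0$. This is all that the proof of the lemma needs.

\subsection{Removing the lower order terms}
After division by $a_*$, the equation near $0$ is $\Delta u=\tilde b\cdot\nabla u+\tilde b_0u-\tilde f$, with analytic data. Here $A=A_\pm$ has the eigenvalues $j\kappa$, $j\ge1$. With $r=|z|=e^t$, set
\[
 \psi=\big(\tfrac12(u+A^{-1}\partial_tu),\ \tfrac12(u-A^{-1}\partial_tu),\ 1\big),\qquad\cA=\operatorname{diag}(A,-A,0).
\]
The equation becomes
\begin{equation}\label{eq:ode}
 \partial_t\psi=\big(\cA+\mathcal B(r)\big)\psi,\qquad\mathcal B(r)=\sum_{l\ge1}r^l\mathcal B_l .
\end{equation}
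The last row of $\mathcal B$ is zero, and its last column contains $\tilde f$.

The operator $\partial_\theta$ maps $D(A^s)$ to $D(A^{s-1})$, and multiplication by a smooth function preserves both spaces. This holds for $s=0$ and $s=1$, hence for $s=\frac12$ by interpolation. Therefore $\|\mathcal B_l\|\le C^l$ on $\cH^s=D(A^s)^2\times\C$ for $s=\frac12$ and $s=1$.

\begin{lemma}\label{lem:fuchs}
There is a series $M(r)=I+\sum_{k\ge1}r^kM_k$, with last row $(0,0,1)$, that converges near $0$ in operator norm on $\cH^{1/2}$ and on $\cH^1$, and satisfies $rM'=(\cA+\mathcal B)M-M\cA$.
\end{lemma}
\begin{proof}
We must solve
\[
 kM_k-(\cA M_k-M_k\cA)=H_k:=\sum_{l=1}^k\mathcal B_lM_{k-l}.
\]
The group $e^{is\cA}$ is unitary on both spaces and has period $2\omega$. Testing against eigenvectors of $\cA$ shows that a solution is the strong integral
\[
 M_k=\frac{i}{e^{2ik\omega}-1}\int_0^{2\omega}e^{iks}\,e^{-is\cA}H_ke^{is\cA}\,ds .
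\]
So $\|M_k\|\le\omega\|H_k\|/|\sin k\omega|$. By induction, $\|M_k\|\le C_1^k\prod_{j\le k}|\sin j\omega|^{-1}$. Lemma \ref{lem:sin} bounds the product by $C_2^k$.
\end{proof}

\subsection{Convergent expansion of the solution}
\begin{theorem}\label{th:conv}
Assume {\rm(H2)} and that $\omega/\pi$ is a Brjuno number. Let $F=\uout$ or $F=\uin$. There is a real analytic $H^1$-valued function $\mathcal V$ on a neighborhood of $(0,0)\in\R^2$ such that $F(\eps)=\mathcal V(\eps,\eps^{\pi/\omega})$ for small $\eps>0$.
\end{theorem}
\begin{proof}
Fix a small radius $\rho_1$. For $c^\pm\in W$ and $\eps\le r\le\rho_1$, put
\[
 \psi=M(r)\big((r/\rho_1)^Ac^+,\ (\eps/r)^Ac^-,\ 1\big).
\]
As a function of $t$, this is continuous in $\cH^{1/2}$ and square integrable in $\cH^1$, and it solves \eqref{eq:ode}. It thus defines a finite energy solution in the annular sector.

The flux of this solution is $a_*\partial_tu$, and $a_*(0)=1$. So its amplitudes are given by the same formula, with $M$ replaced by another holomorphic function $\widetilde M(r)=I+O(r)$ of operators on $\cH^{1/2}$. With $E=(\eps/\rho_1)^A$, the triple $(v^+,v^-,1)$ equals
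\[
 \widetilde M(\rho_1)(c^+,Ec^-,1)\ \text{ at }r=\rho_1,\qquad
 \widetilde M(\eps)(Ec^+,c^-,1)\ \text{ at }r=\eps .
\]
Let $\pi_j$ be the projection on $\sin j\kappa\theta$, and let $\eta=\eps^\kappa$. Then $E=\sum_{j\ge1}(\eta\rho_1^{-\kappa})^j\pi_j$ is holomorphic in $\eta$ near $0$, and vanishes at $\eta=0$.

We now impose
\[
 v^+=\X(\rho_1)v^-+\sy(\rho_1)\ \text{ at }r=\rho_1,\qquad v^-=\Y(\eps)v^++\sz(\eps)\ \text{ at }r=\eps .
\]
This is a linear system for $(c^+,c^-)$ that depends holomorphically on $(\eps,\eta)$, now regarded as independent variables. At $(0,0)$ its matrix is $\operatorname{diag}(I+O(\rho_1),I)$, because $\X$ is bounded. The matrix is invertible if $\rho_1$ is small, so $c^\pm$ are holomorphic near $(0,0)$.

For $\eta=\eps^\kappa$, the inner, annular and outer solutions glue to a solution of \eqref{eq:P}, which must be $u_\eps$. Lemmas \ref{lem:in} and \ref{lem:out} then give the result.
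\end{proof}

\section{Divergence between a line and a parabola}\label{s:4}

\subsection{The example}
Let $\omega\ne\pi$ and $\mu=e^{2i\omega}$, and let $t\in\C$ with $|t|=1$. Set
\[
 \Phi(x)=x+t\mu\,(x_2/\sin\omega)^2,\qquad\phi_t(z)=z+tz^2 .
\]
The map $\Phi$ fixes the real axis, and $D\Phi=I$ there. It sends the line $e^{i\omega}\R$ to the parabola $\phi_t(e^{i\omega}\R)$. With $r_0$ small, take
\[
 \Omega=\Gamma\cap B_{r_0},\quad Q=\Gamma\setminus\overline B_1,\quad
 a=\det(D\Phi)\,D\Phi^{-1}D\Phi^{-\top},\quad b=0,\quad b_0=0 .
\]
Then \eqref{eq:P} is the Poisson problem for $-\Delta$ in $D_\eps=\Phi(\Omega_\eps)$. This is the curvilinear sector $D=\Phi(\Omega)$ with its tip cut off. As right hand side in $D$ we take $\chi(|z-x_*|)\Im z$, where $x_*=r_0/2$ and $\chi\ge0$ is a nonzero smooth cutoff with small support. Assumption (H2) holds.

\begin{theorem}\label{th:div}
Let $\omega\ne\pi$, and suppose that $\omega/\pi$ is rational, or irrational and not a Brjuno number. For almost every $t$ on the unit circle, neither the inner expansion in $H^1(Q\cap B_3)$ nor the corner expansion of $u_0(\eps\,\cdot)$ in $H^1(\Gamma\cap B_3)$ converges.
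\end{theorem}

Apply odd reflection and the mean value property to the Green function. This shows that, outside the support of the right hand side, the solutions in $D_\eps$ and $D$ are multiples of the Poisson kernels with pole $x_*$. So there
\[
 u_\eps=\Im\Psi_\eps\circ\Phi,\qquad u_0=\Im\Psi\circ\Phi ,
\]
where $\Psi_\eps$ and $\Psi$ map $D_\eps$ and $D$ conformally onto the upper half-plane and send $x_*$ to $\infty$. We normalize them by $\Psi_\eps(\eps)=0$ and $\Psi(0)=0$.

We use Lehman's theorem \cite{Le57}. Continued by reflection, $\Psi$ has an expansion
\begin{equation}\label{eq:leh}
 \Psi(z)\simeq c_*z^\kappa+\sum_{\beta\in\kappa+\Sigma,\ \beta>\kappa}z^\beta p_\beta(\log z),\qquad c_*>0 ,
\end{equation}
in every sector of finite opening of the Riemann surface of the logarithm. It may be differentiated termwise. The polynomials $p_\beta$ have degree $O(\beta)$, and they are constants if $\kappa$ is irrational.

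\subsection{Removing the perturbation}
The notion of convergence makes sense for any discrete set of nonnegative exponents. It is stable under holomorphic maps: if $F$ has a convergent expansion with limit $F(0)$, and $H$ is holomorphic near $F(0)$, then $H(F)$ has a convergent expansion. Indeed, the norm $\sum|P_\beta|\eps_1^\beta$ is submultiplicative, and for $F-F(0)$ it tends to $0$ with $\eps_1$.

\begin{lemma}\label{lem:weld}
If one of the two expansions in Theorem \ref{th:div} converges, then \eqref{eq:leh} converges.
\end{lemma}
\begin{proof}
Put $\varphi(\theta)=\eps^{-\kappa}u_0(2\eps e^{i\theta})$ and $L_\eps=-\dv a(\eps T)\nabla$. For a function $\varphi'\in W$, let $\mathcal E(\eps)\varphi'$ solve $L_\eps U=0$ in $\Gamma\cap B_2$, with data $\varphi'$ on the arc and $0$ on the sides. The operator $\mathcal E(\eps)$ is holomorphic near $\eps=0$.

1) It is enough to show that $\varphi$ has a convergent expansion in $W$. Indeed,
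\[
 \eps^{1-\kappa}\Psi'(\eps)=\partial_{T_2}\big(\mathcal E(\eps)\varphi\big)(1,0).
\]
By regularity at the flat side, the right hand side is a bounded functional of $\varphi$ that depends holomorphically on $\eps$. So the expansion of $\Psi'$ converges. Termwise integration multiplies $|p_\beta|$ by at most $C^\beta$, since the degrees are $O(\beta)$.

This settles the case of the corner expansion. Assume from now on that the inner expansion converges, and set
\[
 \psi(T)=\eps^{-\kappa}\Psi_\eps(\Phi(\eps T)),\qquad U=\Im\psi=\eps^{-\kappa}u_\eps(\eps\,\cdot).
\]

2) We find the limit of $U$. On the circle $|x|=6\eps$, the amplitudes of both $u_0$ and $u_\eps$ satisfy $v^+=\X v^-+\sy$, and $\X\to0$. Those of $u_\eps$ also satisfy $v^-=\Y v^+$, because $f=0$ near $0$. By \eqref{eq:leh}, $\eps^{-\kappa}u_0(\eps T)$ tends to $c_*\Im T^\kappa$, together with its gradient on annular sectors. Hence $\eps^{-\kappa}v^+$ has the same limit for $u_\eps$ as for $u_0$. By Lemma \ref{lem:in},
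\[
 U\to\Im\psi^0,\qquad\text{where }\psi^0=c_*(T^\kappa+T^{-\kappa}-2).
\]

3) The annular sector $Q\cap B_3$ has four right angles, so $L_0=-\Delta$ is an isomorphism from $H^2\cap H^1_0$ onto $L^2$. Let $\chi_1$ be a radial cutoff supported in $B_3$ and equal to $1$ on $B_{5/2}$. The identity $\chi_1U=L_\eps^{-1}[L_\eps,\chi_1]U$ shows that the expansion of $U$ converges in $H^2(Q\cap B_{5/2})$.

The gradient of $\Re\psi$ is $a(\eps T)\nabla U$ rotated by a right angle, and $\psi(1)=0$. We integrate it along the segment $[1,2]$ and along the arcs $|T|=1$ and $|T|=2$. It follows that the real functions
\[
 \psi_1=\Re\psi(2e^{i\theta}),\qquad\psi_2=\Im\psi(2e^{i\theta}),\qquad\psi_3=\psi(e^{i\theta})
\]
have convergent expansions in $H^1(0,\omega)$. Their limits are given by $\psi^0$, and $\psi_2\in H^1_0$.

4) The function $(u_0-u_\eps)\circ\Phi^{-1}$ is harmonic in $D_\eps$. It vanishes on the boundary except along the cut, where $u_\eps=0$. Poisson's formula in the half-plane therefore gives $\varphi=\psi_2+\mathcal K\varphi$, where
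\[
 \mathcal K\varphi(\theta)=-\frac1\pi\int_0^\omega
 \frac{\psi_2(\theta)\,\big(\mathcal E(\eps)\varphi\big)(e^{i\theta'})}{(\psi_1(\theta)-\psi_3(\theta'))^2+\psi_2(\theta)^2}\;\psi_3'(\theta')\,d\theta' .
\]
For $\psi=\psi^0$ the denominator has a positive lower bound, because $\psi^0$ is injective on $\overline Q$. So $\mathcal K$, as an operator on $H^1_0(0,\omega)$, is a holomorphic function of $(\eps,\psi_1,\psi_2,\psi_3)$ near their limits.

At the limit, $\mathcal K$ consists of three operations: harmonic extension into $\Gamma\cap B_2$, bounded harmonic extension into $Q$ of the trace on $|T|=1$, and restriction to $|T|=2$. Thus $\mathcal K\sin j\kappa\theta=4^{-j\kappa}\sin j\kappa\theta$, and $I-\mathcal K$ is invertible. Hence $\varphi=(I-\mathcal K)^{-1}\psi_2$ has a convergent expansion.
\end{proof}

\subsection{The product of the two reflections}
For $(t,s)\in\C^2$, consider the germ
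\[
 g_{t,s}(z)=\phi_t\big(\mu\,\phi_s^{-1}(z)\big).
\]
The reflection in the real axis followed by the reflection in the parabola is $g_{t,\bar t}$. We attach a formal series $\Upsilon_{t,s}$ to $g=g_{t,s}$ as follows.
\begin{itemize}
\item If $\omega/\pi$ is irrational, $\Upsilon=z+O(z^2)$ is the formal solution of $\Upsilon\circ g=\mu\Upsilon$.
\item If $\omega/\pi=p/q$ in lowest terms, the $q$th iterate $\gamma$ of $g$ is tangent to the identity. It lies in a formal flow $\gamma^m$, whose coefficients are polynomials in $m$. Then $\Upsilon=\partial_m\gamma^m|_{m=0}$ is the iterative logarithm of $\gamma$.
\end{itemize}

\begin{lemma}\label{lem:dyn}
If \eqref{eq:leh} converges, then $\Upsilon_{t,\bar t}$ converges.
\end{lemma}
\begin{proof}
The function $\Psi$ is real on both sides of the corner. By the reflection principle it is invariant under the following lift of $g=g_{t,\bar t}$:
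\[
 \log z\mapsto\log z+2i\omega+\log\big(g(z)/(\mu z)\big).
\]
The formal series \eqref{eq:leh} is therefore invariant too.

Let $\kappa$ be irrational. The substitution preserves the classes of exponents modulo $\mathbb Z$. So the part of \eqref{eq:leh} with exponents in $\kappa+\N$ is invariant by itself. Write it as $c_*h^\kappa$, where $h=z+O(z^2)$ is a convergent power series. Invariance means $h\circ g=\mu h$, so $\Upsilon=h$.

Let $\omega/\pi=p/q$. The exponents lie in $\frac1p\N$. Write the series as $\widehat\Psi(z,l)$, with $l$ in place of $\log z$. Applying the substitution $qm$ times gives
\[
 \widehat\Psi\big(\gamma^m(z),\ l+2\pi ipm+\log(\gamma^m(z)/z)\big)=\widehat\Psi(z,l),\qquad m\in\N,
\]
where $(\gamma^m)^\beta$ means $z^\beta(\gamma^m/z)^\beta$. Each coefficient is a polynomial in $m$, so the identity holds for all $m\in\C$. Differentiating at $m=0$, we get
\[
 z^{-1}\Upsilon(z)\,(z\partial_z+\partial_l)\widehat\Psi+2\pi ip\,\partial_l\widehat\Psi=0 .
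\]
Set $l=0$. Then $\Upsilon/z$ is a quotient of two convergent series in $z^{1/p}$, and the denominator starts with $c_*\kappa z^\kappa\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:div}]
The germ $g_{1,0}=\mu z+\mu^2z^2$ is a quadratic polynomial, and $\Upsilon_{1,0}$ diverges. In the irrational case this is Yoccoz's theorem \cite{Yo}: $e^{2\pi i\alpha}z+z^2$ is not linearizable if $\alpha$ is not a Brjuno number. In the rational case it follows from the theorem of Baker and Szekeres \cite{Ba,Sz}, see also \cite[Section 1]{AB}: the iterative logarithm of a nonlinear polynomial tangent to the identity has radius of convergence zero.

Let $\Upsilon_k(t,s)$ be the coefficient of $z^{k+1}$ in $\Upsilon_{t,s}$. It is a polynomial in $(t,s)$. It is homogeneous of degree $k$, because $g_{ct,cs}(z)=c^{-1}g_{t,s}(cz)$. For $|t|=1$ we thus have $|\Upsilon_k(t,\bar t)|=|\Upsilon_k(1,\bar t^{\,2})|$.

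Suppose that $\Upsilon_{t,\bar t}$ converges for a set of $t$ of positive measure. Then, for some $C$, we have $|\Upsilon_k(1,w)|\le C^k$ for all $k\ge1$ and all $w$ in a subset of positive measure of the unit circle. These polynomials have degree at most $k$. Remez's inequality gives $|\Upsilon_k(1,w)|\le C_1^k$ on the whole circle, and the maximum principle gives the same bound at $w=0$. This contradicts the divergence of $\Upsilon_{1,0}$.

So $\Upsilon_{t,\bar t}$ diverges for almost every $t$. Lemmas \ref{lem:weld} and \ref{lem:dyn} complete the proof.
\end{proof}

Theorems \ref{th:conv} and \ref{th:div} together give the announced characterization.

\begin{corollary}
Let $\omega\in(0,2\pi)$, $\omega\ne\pi$. The inner and outer expansions converge for all $\Omega$, all $Q$ and all data satisfying {\rm(H2)} if and only if $\omega/\pi$ is a Brjuno number.
\end{corollary}

\begin{remark}
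This divergence is not the one that is cured by pairing terms in \cite{CDDM17}. Take an irrational $\omega/\pi$ that is not a Brjuno number but satisfies $\log q_{k+1}=O(q_k)$. Such numbers are dense, and they are not super-exponential Liouville numbers. There are no logarithms, and distinct exponents below $N$ are at least $e^{-CN}$ apart.

Suppose that the series, grouped into packets of at most $m$ consecutive terms, converged on an interval. By Baire's theorem the packets would be uniformly bounded for $\tau$ in a subinterval, of length $mh$ say. To isolate one term of a packet, apply the difference operators $V\mapsto V(\cdot+h)-e^{\beta'h}V$ for the other exponents $\beta'$ of that packet. This gives $|P_\beta|\le C^{\beta+1}$, which contradicts Theorem \ref{th:div}.

We do not decide whether packets of unbounded length can restore convergence, nor whether the outer expansion of our example diverges too.
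\end{remark}

\appendix
\section{Gaussian summation on logarithmic domains}

\begin{lemma}\label{lem:sum}
Let $\Sigma\subset[0,\infty)$ satisfy \eqref{eq:count}. There are numbers $N_0=0$ and $N_k\in(k,k+1)$ with the following property. Let $F$ be a bounded holomorphic function, with values in a Banach space, on
\[
 \{\Re\tau<-C_0-\ell\log(1+|\Im\tau|)\},\qquad \ell>0 .
\]
Assume that $F\simeq\sum_{\beta\in\Sigma}e^{\beta\tau}P_\beta(\tau)$ as $\tau\to-\infty$ on the real axis. Then $\deg P_\beta\le\ell\beta$, and for all sufficiently negative $\tau$
\[
 F(\tau)=\lim_{\delta\to0^+}\sum_{k\ge0}\ \sum_{N_k\le\beta<N_{k+1}}e^{-\delta\partial_\tau^2}\big[e^{\beta\tau}P_\beta(\tau)\big].
\]
The series over $k$ converges absolutely for every $\delta>0$.
\end{lemma}
\begin{proof}
For $k\ge1$, let $N_k$ be the midpoint of a longest component of $(k,k+1)\setminus\Sigma$, and let $4d_k$ be the length of that component. By \eqref{eq:count}, $\log(1/d_k)=o(k)$.

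After a translation in $\tau$ we may take $C_0=-1$. For $\Re\lambda<0$ put
\[
 \hat F(\lambda)=\int_{-\infty}^0F(\tau)e^{-\lambda\tau}\,d\tau .
\]
By the expansion, $\hat F$ extends meromorphically to $\C$, with poles in $\Sigma$. The residue of $\hat F(\lambda)e^{\lambda\tau}$ at $\beta$ is $-e^{\beta\tau}P_\beta(\tau)$.

1) \emph{Estimate off the real axis.} Let $\pm\Im\lambda=y>0$. For $\Re\lambda<0$ we may move the path of integration to the curve $\tau=-\ell\log(1+s)\mp is$, $s\ge0$. The new integral converges for every $\Re\lambda$, and so represents $\hat F$ in the whole upper or lower half-plane.

For any $m\ge\ell\Re\lambda$ with $m>0$ we have $1+s\le(1+2m/y)\,e^{ys/(2m)}$. Therefore
\begin{equation}\label{eq:off}
 \|\hat F(\lambda)\|\le C\int_0^\infty(1+s)^me^{-ys}\,ds\le\frac{2C}y\Big(1+\frac{2m}y\Big)^m .
\end{equation}
Letting $y\to0$ above a point $\beta$ bounds the order of the pole, and gives $\deg P_\beta\le\ell\beta$. We also obtain
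\begin{equation}\label{eq:sec}
 \|\hat F(\lambda)\|\le Cy^{-1}e^{C_1\max(\Re\lambda,0)}\qquad\text{if }y\ge\tfrac12\Re\lambda .
\end{equation}

2) \emph{Estimate across the gaps.} Let $m=\lceil\ell(k+2)\rceil$ and $\zeta=(\lambda-N_k)/d_k$. The function $(1-\zeta^2)^{m+1}\hat F(\lambda)$ is holomorphic for $|\zeta|\le1$. On the circle $|\zeta|=1$ we have $|1-\zeta^2|=2y/d_k$, so by \eqref{eq:off} the function is bounded there by $C(6m/d_k)^{m+1}$.

On the vertical diameter, $|1-\zeta^2|\ge1$. We use the maximum principle for $y\le d_k$ and \eqref{eq:off} for $y\ge d_k$, and obtain
\begin{equation}\label{eq:gap}
 \sup_{\Re\lambda=N_k}\|\hat F(\lambda)\|\le C(6m/d_k)^{m+1}=e^{o(k^2)} .
\end{equation}

3) \emph{Inversion.} Let $\mathcal C$ consist of the two rays $-1+s(1\pm\frac i2)$, $s\ge0$, oriented upwards. For $\tau<-C_1-1$ and $\delta\ge0$, set
\[
 I_\delta=\frac1{2\pi i}\int_{\mathcal C}\hat F(\lambda)\,e^{\lambda\tau-\delta\lambda^2}\,d\lambda .
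\]
By \eqref{eq:sec}, the inversion integral on $\Re\lambda=-1$ can be moved to $\mathcal C$, so $I_0=F(\tau)$. On $\mathcal C$ we have $\Re\lambda^2\ge c|\lambda|^2-C$. Hence $I_\delta\to I_0$ by dominated convergence.

Now fix $\delta>0$, and cut the sector bounded by $\mathcal C$ along the lines $\Re\lambda=N_k$, $k\ge1$. On the $k$th cut, $\Re\lambda^2\ge k^2/2$ for large $k$. By \eqref{eq:gap}, the integral over this cut is $O(e^{-\delta k^2/4})$.

By the residue theorem, the clockwise integral around the $k$th cell is the $k$th bracket of the statement. The brackets are therefore absolutely summable, and their sum is $I_\delta$.
\end{proof}

\section{Products of small denominators}
The following estimate is of classical type, compare \cite{DLPS}.

\begin{lemma}\label{lem:sin}
If $\alpha=\omega/\pi$ is a Brjuno number, then $\prod_{j=1}^k|\sin j\omega|^{-1}\le C^k$ for all $k\ge1$.
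\end{lemma}
\begin{proof}
Let $\|\cdot\|$ denote the distance to $\mathbb Z$, so that $|\sin j\omega|\ge2\|j\alpha\|$. Choose $m$ with $q_m\le k<q_{m+1}$. The theory of continued fractions gives $\|j\alpha\|\ge1/(2q_{m+1})$ for $1\le j\le k$, and $\|j\alpha\|\ge1/(2q_m)$ for $1\le j<q_m$.

Split $\{1,\dots,k\}$ into at most $2k/q_m$ blocks of at most $q_m$ consecutive integers. Within a block, the points $j\alpha$ are $1/(2q_m)$-separated modulo $1$. So the $(i+1)$th closest to $0$ is at distance at least $i/(4q_m)$. The product of the $\|j\alpha\|$ over a block is then at least
\[
 (2q_{m+1})^{-1}\,q_m!\,(4q_m)^{-q_m}\ge(2q_{m+1})^{-1}(4e)^{-q_m}.
\]
The result follows because $q_m^{-1}\log q_{m+1}$ is bounded.
\end{proof}

\end{document}
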